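\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{THEOREM}
\newtheorem{assu}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ent}{\mathfrak{s}}
\newcommand{\wt}{\langle r\rangle}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Short Derivation of Ginzburg-Landau Theory]{A Short Derivation of
Ginzburg-Landau Theory from BCS Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank, Hainzl, Seiringer and Solovej proved that, near the critical
temperature, the BCS free energy in weak and slowly varying external fields is
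governed by the Ginzburg-Landau functional. We give a short, self-contained
proof of their theorem. Semiclassical analysis is replaced by an exact formula
for the linearized gap equation and first-order perturbation theory. The proof
treats dimensions one to three at once and needs less regularity of the fields.
It also reduces the relative error in the lower bound from $h^{1/5}$ (in three
dimensions) to $h$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

Superconductivity has two classical descriptions. The theory of Ginzburg and
Landau (GL) \cite{GL}, from 1950, is macroscopic, and its unknown is an order
parameter $\psi$ depending on one position. The theory of Bardeen, Cooper and
Schrieffer (BCS) \cite{BCS}, from 1957, is microscopic, and its central object is
the wave function $\alpha$ of a pair of fermions. In 1959 Gor'kov \cite{gorkov}
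obtained the first theory from the second by a formal expansion of the gap
equation near the critical temperature $T_c$.

Frank, Hainzl, Seiringer and Solovej \cite{FHSS} turned this into a theorem; see
also \cite{FHSS2} and the review \cite{HS}. Let $h$ be the ratio of the
microscopic to the macroscopic length, and let $T_c-T$ be of order $h^2$. They
showed that the free energy gained by pairing is given to leading order by the GL
energy, and that $\alpha$ factorizes into $\psi$ and a fixed function of the
relative coordinate. Most of their proof consists of a semiclassical expansion to
fourth order at low regularity and of a priori bounds on states of low energy.

A second approach expands in Matsubara frequencies and controls magnetic
resolvent kernels by a phase approximation. It was developed by Frank, Hainzl and
Langmann \cite{FHL} for the linearized problem and by Deuchert, Hainzl and Maier
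\cite{DHM1,DHM2} for the full one. It requires more regular potentials, but it
also covers non-zero magnetic flux, which is considered neither in \cite{FHSS}
nor here. Recently, Frank, Hainzl and Ou Yang \cite{FHO} compared the critical
points of the two theories in the absence of external fields.

The aim of this paper is a simpler proof of the theorem of \cite{FHSS}. It rests
on three observations.

First, the linearized gap equation is an explicit function of two commuting
operators, the sum and the difference of the Hamiltonians of the two particles;
see (\ref{M}). In these variables the vector potential enters directly through
$-i\nabla+2A$, and first-order perturbation theory gives the quadratic part of
the GL functional.

Second, the convexity bound for the free energy around a Gibbs state with gap
function $\Delta$ deteriorates only to second order in $\Delta$. As a result, the
BCS functional lies above its tangent at such a state, up to a small error.

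Third, we choose the point of tangency by applying Moreau's proximal map
\cite{moreau} for the GL functional to the order parameter. This produces a
function in $H^2$, and it makes the linear term in the tangent inequality
positive. One estimate on the gap equation then yields both the upper and the
lower bound.

We need no semiclassical expansion of traces, no pointwise bounds on resolvent
kernels and no gauge transformations. Operators are estimated only in the
operator norm and in Hilbert-Schmidt norms.

Several ideas come from earlier work. From \cite{FHSS} we take the comparison with
Gibbs states through (\ref{square}), the entropy inequality (\ref{scalar}) (which
refines one in \cite{HLS}) and its consequence (\ref{quartic}), the decomposition
(\ref{fiber}), the reason why $\mathbb B_1$ is positive, and the Fourier
evaluation of the quartic term. The series (\ref{series}) goes back to
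\cite{gorkov} and is used as in \cite{FHL,DHM1,DHM2,FHO}. The vanishing of
first-order magnetic terms on real functions is also exploited in \cite{FHL}. All
these steps are proved below, and no estimate is quoted from those papers.

\subsection{The BCS Functional}

Let $1\leq d\leq 3$, $\mu\in\R$, $T>0$ and $\calC=[0,1]^d$. We write $\Tr$ for
the trace per unit volume of an operator commuting with integer translations. A
\emph{state} is such an operator on $L^2(\R^d)\oplus L^2(\R^d)$ of the form
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},
\qquad 0\leq\Gamma\leq1,\qquad \Tr(1-\nabla^2)\gamma<\infty,
\]
where the bar conjugates the integral kernel. Self-adjointness forces
$\alpha(x,y)=\alpha(y,x)$. The free energy of $\Gamma$ is
\begin{align}\nonumber
\F^{\rm BCS}(\Gamma)&=\Tr\big[\big((-ih\nabla+hA)^2+h^2W-\mu\big)\gamma\big]
+T\Tr\Gamma\ln\Gamma\\
&\quad+\int_{\calC\times\R^d}V(h^{-1}(x-y))\,|\alpha(x,y)|^2\,dx\,dy .
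\end{align}
The normal state $\Gamma_0$ has $\alpha=0$ and
$\gamma=(1+e^{((-ih\nabla+hA)^2+h^2W-\mu)/T})^{-1}$. We study
\[
F^{\rm BCS}(T,\mu)=\inf_\Gamma\F^{\rm BCS}(\Gamma)-\F^{\rm BCS}(\Gamma_0).
\]

\begin{assu}\label{as1}
The fields $W:\R^d\to\R$ and $A:\R^d\to\R^d$ have period $1$, $W$ is bounded and
$A$ is Lipschitz. The interaction $V$ is real, even and in $L^s(\R^d)$, where
$s=1$ if $d=1$, $1<s<\infty$ if $d=2$, and $s=3/2$ if $d=3$.
\end{assu}

The condition on $V$ is that of \cite{FHSS}. The conditions on the fields are
weaker than the summability of $|\widehat W(\ell)|$ and
$(1+|\ell|)|\widehat A(\ell)|$ required there.

\subsubsection{The Translation-Invariant Case}

The critical temperature without external fields is determined by a linear
problem involving the function
\[
K_T(E)=\frac{E}{\tanh(E/2T)}\geq 2T .
\]

\begin{assu}\label{as2}
There is a $T_c>0$ for which $K_{T_c}(-\nabla^2-\mu)+V$, acting on $L^2(\R^d)$,
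has the non-degenerate ground state eigenvalue $0$, with an even eigenfunction
$\alpha_0$.
\end{assu}

This is Assumption 2 of \cite{FHSS} in the form in which it is used there. That
paper introduces $T_c$ by means of even functions, but it applies the assumption
on all of $L^2(\R^d)$: to the functions $\alpha(\,\cdot\,,y)$ in its Sections 6.2
and 6.3, and to the odd functions $x_j\alpha_0$ in its Section 1.4. We do the
same, and make no claim about potentials for which the assumption holds on even
functions only.

\subsection{The GL Functional}

With $\Pi_0=-i\nabla+2A$, the GL energy of $\psi\in H^1_{\rm per}(\R^d)$ is
\begin{equation}
\E(\psi)=\int_\calC\Big[\overline{\Pi_0\psi}\cdot\mathbb B_1\Pi_0\psi
+B_2W|\psi|^2+B_3\big(1-|\psi|^2\big)^2\Big]dx ,
\end{equation}
and $E^{\rm GL}$ denotes its infimum. The coefficients are those of \cite{FHSS}.
Take $\alpha_0$ real and put $\beta_c=1/T_c$,
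\begin{gather*}
t(q)=-2(2\pi)^{-d/2}\int_{\R^d}V(x)\alpha_0(x)e^{-iq\cdot x}dx
=2K_{T_c}(q^2-\mu)\,\widehat\alpha_0(q),\\
g_1(z)=\frac{\sinh z-z}{2z^2\cosh^2(z/2)},\qquad
g_2(z)=\frac{\tanh(z/2)}{2z\cosh^2(z/2)} .
\end{gather*}
Given $D>0$, and writing $z=\beta_c(q^2-\mu)$, we normalize $\alpha_0$ by
\begin{equation}\label{normal}
\int_{\R^d} t(q)^4\,\frac{g_1(z)}{q^2-\mu}\,dq
=\frac D{\beta_c}\int_{\R^d}\frac{t(q)^2}{\cosh^2(z/2)}\,dq
\end{equation}
and set
\begin{gather}\label{B1}
(\mathbb B_1)_{ij}=\frac{\beta_c^2}{16}\int_{\R^d} t(q)^2
\big(\delta_{ij}g_1(z)+2\beta_cq_iq_j\,g_2(z)\big)\frac{dq}{(2\pi)^d},\\
\label{B23}
B_2=\frac{\beta_c^2}4\int_{\R^d} t(q)^2g_1(z)\frac{dq}{(2\pi)^d},\qquad
B_3=\frac{\beta_c^2}{16}\int_{\R^d} t(q)^4\frac{g_1(z)}{q^2-\mu}
\frac{dq}{(2\pi)^d}.
\end{gather}

\subsection{Main Results}

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{as1} and \ref{as2} hold, let $D>0$ and put
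$T=T_c(1-Dh^2)$. There is a constant $C$ such that, for all small $h>0$,
\begin{equation}\label{energy}
F^{\rm BCS}(T,\mu)=h^{4-d}\big(E^{\rm GL}-B_3+e\big),\qquad |e|\leq Ch .
\end{equation}
Furthermore, let $0\leq\epsilon\leq1$ and let $\Gamma$ be a state with
\begin{equation}\label{approx}
\F^{\rm BCS}(\Gamma)\leq\F^{\rm BCS}(\Gamma_0)
+h^{4-d}\big(E^{\rm GL}-B_3+\epsilon\big).
\end{equation}
Then for each $\rho\in[h,1]$ there is a $\psi\in H^1_{\rm per}(\R^d)$ such that
\begin{gather}\label{dec}
\alpha=\frac h2\big(\psi(x)\widehat\alpha_0(-ih\nabla)
+\widehat\alpha_0(-ih\nabla)\psi(x)\big)+\sigma,\\
\label{decbounds}
\E(\psi)\leq E^{\rm GL}+\epsilon+C\rho,\qquad
\int_{\calC\times\R^d}|\sigma(x,y)|^2\,dx\,dy\leq\frac{Ch^{4-d}}{\rho}.
\end{gather}
\end{Theorem}

Theorem 1 of \cite{FHSS} asserts that $-e_{\rm L}\leq e\leq Ch$, where
$e_{\rm L}$ is a constant times $h^{1/3}$, $h^{1/3}[\ln(1/h)]^{1/6}$ or $h^{1/5}$
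for $d=1,2,3$, respectively. It also asserts (\ref{dec}) with
$\E(\psi)\leq E^{\rm GL}+\epsilon+e_{\rm L}$ and
$\int|\sigma|^2\leq Ch^{4-d}/e_{\rm L}^2$. All of this follows from
Theorem~\ref{thm:main} with $\rho=e_{\rm L}/C$.

\subsection{Outline of the paper}

Section \ref{sec:est} states two estimates for Gibbs states, Theorems
\ref{thm:gibbs} and \ref{thm:gap}. Sections \ref{sec:prel} and \ref{sec:alpha}
contain elementary preparations. The upper bound is proved in Section
\ref{sec:up}, and the lower bound in Sections \ref{sec:A} and \ref{sec:B}.
Theorems \ref{thm:gibbs} and \ref{thm:gap} are proved in Sections
\ref{sec:gibbs} and \ref{sec:gap}.

From now on $h$ is small, $T=T_c(1-Dh^2)$ and $K=K_T$. The letters $c$ and $C$
denote positive constants that do not depend on $h$.

\section{Estimates for Gibbs States}\label{sec:est}

We dilate space by $1/h$, so that periodic operators have period $1/h$. With
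$p=-i\nabla$, put
\[
k=(p+hA(hx))^2+h^2W(hx)-\mu,\qquad k_0=p^2-\mu,\qquad\Lambda=(1+p^2)^{1/2}.
\]
The trace per unit volume is now
$\tau(O)=h^d\tr(1_{\calC/h}\,O\,1_{\calC/h})$. It defines the inner product
$\ip{O}{O'}=\tau(O^\dagger O')$ and the norm $\|O\|_2$. The operator norm is
$\|O\|_\infty$. In the variables
\[
X=h(x+y)/2,\qquad r=x-y,
\]
the periodic kernels with finite norm $\|\cdot\|_2$ form the space
$L^2(\calC\times\R^d)$, with periodic boundary conditions in $X$. Subscripts
indicate the variable on which an operator acts, so that $k_x\alpha=k\alpha$ and
$k_y\alpha=\alpha\bar k$. By $V\alpha$ we mean the kernel $V(x-y)\alpha(x,y)$.
The $H^1$ and $H^{-1}$ norms of a kernel are
\[
\|\alpha\|_\pm=\big\|(1+\tfrac12p_x^2+\tfrac12p_y^2)^{\pm1/2}\alpha\big\|_2
=\big\|(1+p_r^2-\tfrac{h^2}4\nabla_X^2)^{\pm1/2}\alpha\big\|_2 ,
\]
and $\ip\cdot\cdot$ also denotes the pairing of these two spaces. In this notation
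\[
\F(\Gamma):=h^d\big(\F^{\rm BCS}(\Gamma)-\F^{\rm BCS}(\Gamma_0)\big)
=\F_0(\Gamma)+\ip\alpha{V\alpha},
\]
where $\F_0(\Gamma)=\tau(k\gamma)+T\tau(\Gamma\ln\Gamma)+T\tau\ln(1+e^{-k/T})$.

A \emph{gap function} is a periodic operator $\Delta$ with
$\Delta^\dagger=\bar\Delta$, $\|\Delta\|_\infty\leq T$ and
$\|\Lambda^{-1}\Delta\|_2<\infty$. We denote by $\alpha_\Delta$ the upper right
entry of
\[
\Gamma_\Delta=\frac1{1+e^{H_\Delta/T}},\qquad
H_\Delta=\begin{pmatrix}k&\Delta\\ \bar\Delta&-\bar k\end{pmatrix}.
\]
The first estimate is the Gibbs variational principle with a remainder.

\begin{Theorem}\label{thm:gibbs}
Let $\Delta$ be a gap function. Then
$\|\alpha_\Delta\|_+\leq C\|\Lambda^{-1}\Delta\|_2$. With
$\Omega(\Delta)=\int_0^1\re\ip\Delta{\alpha_{s\Delta}}\,ds$, every state
satisfies
\begin{gather}\label{convex}
\F_0(\Gamma)+\re\ip\Delta\alpha\geq\Omega(\Delta)
+\big(1-C\|\Delta\|_\infty^2\big)
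\ip{\alpha-\alpha_\Delta}{K(k)(\alpha-\alpha_\Delta)},\\
\label{quartic}
\F_0(\Gamma)\geq\ip\alpha{K(k)\alpha}+\tfrac T2\|\alpha\bar\alpha\|_2^2 .
\end{gather}
Moreover, there is a sequence of states along which
$\|\alpha-\alpha_\Delta\|_+\to0$ and the left side of (\ref{convex}) tends to
$\Omega(\Delta)$.
\end{Theorem}

The second estimate compares the gap equation $\alpha=\alpha_{2V\alpha}$ with the
GL equation. Let $\alpha_*=(2\pi)^{-d/2}\alpha_0$, so that $\alpha_*(x-y)$ is the
kernel of $\widehat\alpha_0(p)$. For a function $\phi$ of period $1$ define
\[
a_\phi=h\,\phi(X)\,\alpha_*(r),\qquad\Delta_\phi=2Va_\phi,\qquad
\zeta_\phi=\alpha_{\Delta_\phi}-a_\phi .
\]
The derivative of $\E$ at $\phi$ in the direction $\chi$ is
\begin{gather*}
\E'(\phi)\chi=2\re Q(\chi,\phi)+4B_3\re\ip\chi{|\phi|^2\phi},\\
Q(\chi,\phi)=\ip{\Pi_0\chi}{\mathbb B_1\Pi_0\phi}+\ip\chi{(B_2W-2B_3)\phi}.
\end{gather*}
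Norms and inner products of periodic functions are taken over $\calC$.

\begin{Theorem}\label{thm:gap}
Fix $R>0$, and let $\|\phi\|_{H^1}\leq R$ and $\|\phi\|_{H^2}\leq R/h$. For small
$h$ the operator $\Delta_\phi$ is a gap function, and for all
$\chi\in H^1_{\rm per}(\R^d)$
\begin{gather}\label{gap1}
\|\Delta_\phi\|_\infty^2\leq Ch^2\|\phi\|_{H^2},\qquad
\|\zeta_\phi\|_+\leq Ch^3\|\phi\|_{H^2},\\
\label{gap2}
\big|\re\ip{\Delta_\chi}{\zeta_\phi}-h^4\E'(\phi)\chi\big|
\leq Ch^5\|\chi\|_{H^1}\|\phi\|_{H^2}.
\end{gather}
The constant $C$ and the threshold for $h$ depend on $\phi$ only through $R$.
\end{Theorem}

\section{Preliminaries}\label{sec:prel}

\subsection{Norms}

As for the usual Hilbert-Schmidt norm, $\|O^\dagger\|_2=\|O\|_2$ and
$\|O'O\|_2\leq\|O'\|_\infty\|O\|_2$. If $\|O\|_2<\infty$, and if $Z_N$ and
$Z_N^\dagger$ are periodic and tend to $0$ strongly, then $\|Z_NO\|_2$ and
$\|OZ_N\|_2$ tend to $0$.

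We have $\|\Lambda\alpha\|_2\leq\sqrt2\|\alpha\|_+$ and
$\|\alpha\|_-\leq\sqrt2\|\Lambda^{-1}\alpha\|_2$. For symmetric kernels,
$\|\alpha\|_+=\|\Lambda\alpha\|_2$. This norm is finite for a state, because
$\Gamma^2\leq\Gamma$ implies $\alpha\bar\alpha\leq\gamma$.

By Sobolev's inequality, $V$ and $|V|$ are bounded from $H^1(\R^d)$ to
$H^{-1}(\R^d)$. They are also compact, as one sees by approximating them in $L^s$
by bounded functions of compact support. Applying the bound at fixed $y$, and
using $\alpha_*\in H^1$, we get
\begin{equation}\label{Vbound}
\|\Lambda^{-1}(V\alpha)\|_2\leq C\|\alpha\|_+,\qquad
\|a_\chi\|_+\leq Ch\big(\|\chi\|_2+h\|\nabla\chi\|_2\big).
\end{equation}
Since $A$ and $W$ are bounded, we can fix $C_0$ such that $k+C_0$ and $k_0+C_0$
lie between $1+p^2/2$ and $C\Lambda^2$. For $E\geq1-C_0$ the function $K(E)$ is
comparable to $E+C_0$. Finally,
\begin{equation}\label{kk0}
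\|\Lambda^{-1}(k-k_0)\Lambda^{-1}\|_\infty\leq Ch,\qquad
\sup_E|K(E)-K_{T_c}(E)|\leq Ch^2 .
\end{equation}

\subsection{The linearized gap equation}

The operators
\[
S=\tfrac12(k_x+k_y),\qquad Y=\tfrac12(k_x-k_y)
\]
commute and satisfy $|Y|+1\leq S+C_0$. The norms $\|\alpha\|_\pm$ are equivalent
to $\|(S+C_0)^{\pm1/2}\alpha\|_2$, uniformly in $h$. The addition formula
\[
\tanh u+\tanh v=\frac{2\sinh(u+v)}{\cosh(u+v)+\cosh(u-v)}
\]
gives the identity
\begin{equation}\label{M}
M:=\frac{k_x+k_y}{\tanh(k_x/2T)+\tanh(k_y/2T)}=K(S)+m(S,Y)\,Y^2,
\end{equation}
where
\[
m(E,E')=\frac E{\sinh(E/T)}\,\frac{\cosh(E'/T)-1}{E'^2}.
\]
The function $m(E,\cdot)$ is positive, even and convex, and
$m(E,E+C_0)\leq C/(E+C_0)$ for $E\geq1-C_0$. Therefore
\begin{equation}\label{mbound}
0\leq m(S,Y)\leq\frac C{S+C_0},\qquad
0\leq m(S,Y)-m(S,0)\leq\frac{C|Y|}{S+C_0}.
\end{equation}
In particular $M$ is comparable to $S+C_0$, and
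$\|M^{-1}\alpha\|_+\leq C\|\alpha\|_-$.

\subsection{Perturbation theory}

Let $f$ be $K$ or $m(\cdot,0)$. Then $f(E)=\theta E+g(E)$, with $\theta=1$ or
$\theta=0$, respectively, where $g$ is analytic and decays exponentially in the
half strip $\{\re z\geq-C_0,\ |\im z|\leq T_c\}$. We write $\oint$ for the
integral over the boundary of this half strip with respect to $dz/2\pi i$.

Let $B$ be $k$ or $S$. In the second case, $k_0$ is understood to act on $r$.
With $U=B-k_0$ and $R_z=(z-k_0)^{-1}$, Cauchy's formula and the resolvent identity
give
\begin{align}\label{pert1}
f(B)-f(k_0)&=\theta U+\oint g(z)\,(z-B)^{-1}UR_z\\
\label{pert2}
&=\theta U+\oint g(z)\,R_zUR_z+\oint g(z)\,R_zU(z-B)^{-1}UR_z
\end{align}
as maps from $H^1$ to $H^{-1}$. If $\theta=0$, then (\ref{pert1}) also holds on
products $\phi(X)u(r)$ with $\phi\in H^1$ and $u\in L^2$, since $R_z$ maps these
into $H^1$.

On the contour, $(z-B)^{-1}$ has norm at most $C(1+|z|)$ from $H^{-1}$ to $H^1$.
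Moreover, with $\wt=(1+r^2)^{1/2}$, the Fourier transform shows that
\begin{equation}\label{weight}
\|\wt R_zu\|_{H^1}\leq C(1+|z|)\,\|\wt u\|_2 .
\end{equation}
Powers of $|z|$ are absorbed by the decay of $g$, and we do not mention them
again.

First-order magnetic terms will vanish for the following reason. For a bounded
vector field $b$ and a complex-valued $v\in H^1(\R^d)$,
\begin{equation}\label{real}
\ip{\bar v}{(p\cdot b+b\cdot p)v}
=\int\big(i\nabla v\cdot b\,v-i\,v\,b\cdot\nabla v\big)=0 .
\end{equation}
This applies to the middle term of (\ref{pert2}), because
$R_z^\dagger u=\overline{R_zu}$ for real $u$.

\section{Properties of $\alpha_0$ and of the GL Functional}\label{sec:alpha}

For $\kappa\in\R^d$ let
$L(\kappa)=K_{T_c}((p+\kappa)^2-\mu)+V+|\alpha_0\rangle\langle\alpha_0|$. The
operator $\Lambda^{-1}L(0)\Lambda^{-1}$ is non-negative and injective by
Assumption \ref{as2}. It is also a compact perturbation of an operator that is
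bounded below by a positive constant. Hence
\begin{equation}\label{specgap}
L(0)\geq c\Lambda^2 .
\end{equation}

\begin{Lemma}\label{lem:decay}
We have $\wt^n\alpha_0\in H^1(\R^d)$ for all $n$, and $t$ and $\nabla t$ are
bounded.
\end{Lemma}

\begin{proof}
We use the idea of Combes and Thomas \cite{CT}. As a map from $H^1$ to $H^{-1}$,
$L(\kappa)$ is smooth in $\kappa$, and by (\ref{specgap}) it is invertible for
small $\kappa$. The eigenvalue equation gives
\[
e^{-i\kappa\cdot r}\alpha_0=j(\kappa)\,L(\kappa)^{-1}\alpha_0,\qquad
j(\kappa)=\int\alpha_0(r)^2\cos(\kappa\cdot r)\,dr>0 .
\]
Taking $L^2$ norms shows that
$j(\kappa)=\|\alpha_0\|_2/\|L(\kappa)^{-1}\alpha_0\|_2$ is smooth. Thus
$\kappa\mapsto e^{-i\kappa\cdot r}\alpha_0$ is a smooth map into $H^1$ near $0$.
Differentiating at $0$ proves the first claim. The second follows from
$\int\wt|V\alpha_0|\leq C\|\wt^{-2}\|_{H^1}\|\wt^3\alpha_0\|_{H^1}<\infty$.
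\end{proof}

For a function $F$ of the momentum $q$ we abbreviate
$[F]=\ip{\alpha_*}{F(p)\alpha_*}$. Here and below, sums over $\omega$ run over the
Matsubara frequencies $\pi T(2\Z+1)$. We recall the partial fraction expansions
\begin{equation}\label{mats}
\tanh\frac E{2T}=2T\sum_\omega\frac1{E-i\omega},\qquad
\frac1{K(E)}=2T\sum_\omega\frac1{E^2+\omega^2},
\end{equation}
where in the first sum the terms $\pm\omega$ are taken together.

\begin{Lemma}\label{lem:coeff}
With $E=q^2-\mu$, and with all functions evaluated at $T=T_c$,
\begin{gather*}
(\mathbb B_1)_{ij}=\big[\tfrac14K'(E)\delta_{ij}+m(E,0)q_iq_j\big],\qquad
B_2=[K'(E)],\\
2B_3=DT_c\,[\partial_TK(E)],\qquad
4B_3=T_c\sum_\omega\int\frac{t(q)^4}{(E^2+\omega^2)^2}\frac{dq}{(2\pi)^d}.
\end{gather*}
These quantities are finite, $B_3>0$, and $\mathbb B_1$ is positive definite.
\end{Lemma}

\begin{proof}
We have $[F]=(2\pi)^{-d}\int F\,t^2/(4K^2)\,dq$. With $z=\beta_cE$, a direct
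computation gives
\[
\frac{K'}{K^2}=\beta_c^2g_1(z),\qquad
\frac{m(E,0)}{K^2}=\frac{\beta_c^3}2g_2(z),\qquad
\frac{\partial_TK}{K^2}=\frac{\beta_c^2}{2\cosh^2(z/2)} .
\]
Differentiating (\ref{mats}) gives
$4T_c\sum_\omega(E^2+\omega^2)^{-2}=\beta_c^2g_1(z)/E$. The four formulas now
follow from (\ref{normal})--(\ref{B23}), and finiteness from Lemma
\ref{lem:decay}.

By Assumption \ref{as2}, tested with $e^{i\kappa\cdot r}\alpha_*$, the function
$\kappa\mapsto[K((q+\kappa)^2-\mu)]$ is minimal at $0$. Its Hessian
$[2K'\delta_{ij}+4K''q_iq_j]$ is thus non-negative. Subtracting one eighth of it
from $\mathbb B_1$ leaves the matrix $[(m(E,0)-\frac12K'')q_iq_j]$. This is
positive definite, since
\[
m(E,0)-\tfrac12K''(E)=\frac{\beta_c}{2\sinh^2(z/2)}
\Big(1-\frac z{\sinh z}\Big)>0 . \qedhere
\]
\end{proof}

The next lemma describes the proximal map. For $\lambda=0$ it yields a minimizer
of $\E$ that lies in $H^2$.

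\begin{Lemma}\label{lem:prox}
Let $\lambda\geq0$ and $\|\psi\|_{H^1}\leq R$. The functional
$\E(\phi)+\lambda\|\psi-\phi\|_2^2$ has a minimizer $\phi$. With
$\chi=\psi-\phi$,
\[
\|\phi\|_{H^1}^2+\lambda\|\chi\|_2^2\leq C,\qquad
\|\phi\|_{H^2}\leq C(1+\lambda\|\chi\|_2),\qquad
\E'(\phi)\chi=2\lambda\|\chi\|_2^2 ,
\]
where $C$ depends on $R$ but not on $\lambda$.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:coeff} implies $\E(\phi)\geq c\|\phi\|_{H^1}^2-C$. A minimizer
therefore exists by weak lower semicontinuity, and comparison with $\psi$ gives
the first bound. The Euler-Lagrange equation is
\[
\Pi_0\cdot\mathbb B_1\Pi_0\phi+(B_2W-2B_3)\phi+2B_3|\phi|^2\phi=\lambda\chi .
\]
Since $H^1\subset L^6$, it shows that
$\nabla\cdot\mathbb B_1\nabla\phi+\lambda\chi$ is bounded in $L^2$, which gives
the second bound. Testing the equation with $\chi$ gives the last identity.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Upper Bound}\label{sec:up}

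Let $\phi$ be as in Theorem \ref{thm:gap}. Completing the square, we have for
every state
\begin{equation}\label{square}
\F(\Gamma)=\F_0(\Gamma)+\re\ip{\Delta_\phi}\alpha-\ip{a_\phi}{Va_\phi}
+\ip{\alpha-a_\phi}{V(\alpha-a_\phi)} .
\end{equation}
Next we integrate (\ref{gap2}) along the segment from $0$ to $\phi$. Since
$\E(0)=B_3$,
\begin{align}\nonumber
\Omega(\Delta_\phi)-\ip{a_\phi}{Va_\phi}
&=\int_0^1\re\ip{\Delta_\phi}{\zeta_{s\phi}}\,ds\\
\label{omega}
&=h^4\big(\E(\phi)-B_3\big)+O(h^5)\|\phi\|_{H^2}.
\end{align}

Now let $\phi$ be a minimizer of $\E$, and insert the sequence of states from
Theorem~\ref{thm:gibbs} into (\ref{square}). The last term of (\ref{square})
tends to $\ip{\zeta_\phi}{V\zeta_\phi}$, which is $O(h^6)$ by (\ref{gap1}). Hence
$\inf\F\leq h^4(E^{\rm GL}-B_3+Ch)$, that is, $e\leq Ch$.

\section{Proof of Theorem \ref{thm:main}: Lower Bound, Part A}\label{sec:A}

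In this section we show that every state with $\F(\Gamma)\leq h^4$ satisfies
\begin{equation}\label{apriori}
\alpha=a_\psi+\xi,\qquad\|\psi\|_{H^1}\leq C,\qquad\|\xi\|_+\leq Ch^2
\end{equation}
for some periodic $\psi$. No other states matter, since $\F(\Gamma_0)=0$ and
$E^{\rm GL}\leq B_3$.

\subsection{Step 1}

We first show that the fields lower the spectrum by at most $Ch^2$.

\begin{Lemma}\label{lem:one}
Let $y\in\R^d$ and $w\in H^1(\R^d)$, and let $w^\perp$ be the component of $w$
that is $L^2$-orthogonal to $\alpha_0(\,\cdot-y)$. Then
\[
\ip w{(K(k)+V(\,\cdot-y))w}\geq c\|w^\perp\|_{H^1}^2-Ch^2\|w\|_2^2 .
\]
\end{Lemma}

\begin{proof}
Put $Z=K(k)-K_{T_c}(k_0)$ and $u=\alpha_0(\,\cdot-y)$. By (\ref{kk0}) and
(\ref{pert1}), $Z$ is $O(h)$ as a map from $H^1$ to $H^{-1}$. In addition,
$\ip u{Zu}=O(h^2)$. Indeed, the last term in (\ref{pert2}) is $O(h^2)$. In the
other two terms, $U=h(p\cdot A(hx)+A(hx)\cdot p)+O(h^2)$, and the part linear in
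$A$ drops out by (\ref{real}).

Write $w=su+w^\perp$, so that $|s|\leq C\|w\|_2$. By (\ref{specgap}), the form in
question is at least
\[
(c-Ch)\|w^\perp\|_{H^1}^2-Ch|s|\,\|w^\perp\|_{H^1}-Ch^2|s|^2 ,
\]
and the claim follows from Schwarz's inequality.
\end{proof}

\subsection{Step 2}

For each $y$ we decompose $\alpha(\,\cdot\,,y)$ as in Lemma \ref{lem:one}:
\begin{equation}\label{fiber}
\alpha(x,y)=h\psi_0(hy)\alpha_*(x-y)+\xi_0(x,y),\qquad
\xi_0(\,\cdot\,,y)\perp\alpha_0(\,\cdot-y).
\end{equation}
The function $\psi_0$ has period $1$, and $h\|\psi_0\|_2\leq C\|\alpha\|_2$. The
lemma and (\ref{quartic}) give
\begin{equation}\label{coercive}
\|\alpha\bar\alpha\|_2+\|\Lambda\xi_0\|_2\leq Ch\big(\|\alpha\|_2+h\big).
\end{equation}

We claim that $\|\alpha\|_2\leq Ch$. We may assume that $\|\alpha\|_2\geq h$, in
which case (\ref{fiber}) and (\ref{coercive}) imply
$\|\Lambda\alpha\|_2\leq C\|\alpha\|_2$. Together with
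$\|\alpha\|_2^2\leq\|\Lambda\alpha\|_2\|\Lambda^{-1}\alpha\|_2$, this yields
\[
\|\alpha\|_2^2\leq C\|\Lambda^{-1}\alpha\|_2^2
=C\ip{\Lambda^{-2}}{\alpha\bar\alpha}
\leq C\|\Lambda^{-2}\|_2\|\alpha\bar\alpha\|_2\leq Ch\|\alpha\|_2 .
\]
Here we used that $\|\Lambda^{-2}\|_2^2=(2\pi)^{-d}\int(1+q^2)^{-2}dq$ is finite
for $d\leq3$. This proves the claim. Consequently $\|\psi_0\|_2\leq C$ and
$\|\Lambda\xi_0\|_2\leq Ch^2$.

\subsection{Step 3}

The symmetry of $\alpha$ says that
\[
h\big(\psi_0(hx)-\psi_0(hy)\big)\alpha_*(x-y)=\xi_0(x,y)-\xi_0(y,x).
\]
Taking norms, we obtain
\[
\sum_{\ell\in(2\pi\Z)^d}|\widehat\psi_0(\ell)|^2
\int|e^{ih\ell\cdot r}-1|^2\alpha_*(r)^2\,dr\leq Ch^2 .
\]
As a function of $h\ell$, the integral is continuous and positive away from $0$,
has a non-degenerate minimum at $0$, and has a positive limit at infinity. It is
therefore at least $c\min\{h^2|\ell|^2,1\}$. Let $\psi$ be the part of $\psi_0$
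with frequencies $|\ell|\leq1/h$. Then $\|\psi\|_{H^1}\leq C$ and
$\|\psi_0-\psi\|_2\leq Ch$.

The symmetric kernel $\xi=\alpha-a_\psi$ equals
\[
\xi_0+h(\psi_0-\psi)(hy)\,\alpha_*(r)
+h\big(\psi(X-hr/2)-\psi(X)\big)\alpha_*(r).
\]
Each of the three terms, and its gradient in $x$, is $O(h^2)$ in $\|\cdot\|_2$.
For the last term this follows from Lemma \ref{lem:decay} and
\begin{equation}\label{transl}
\|\psi(\,\cdot+v)-\psi\|_2\leq|v|\,\|\nabla\psi\|_2 .
\end{equation}
This proves (\ref{apriori}).

\section{Proof of Theorem \ref{thm:main}: Lower Bound, Part B}\label{sec:B}

Let $\F(\Gamma)\leq h^4$ and $\rho\in[h,1]$. We apply Lemma \ref{lem:prox} with
$\lambda=\rho/h^2$ to the function $\psi$ in (\ref{apriori}). This gives $\phi$
and $\chi=\psi-\phi$, both bounded in $H^1$, with
\begin{equation}\label{nu}
\|\chi\|_2^2\leq\frac{Ch^2}\rho,\qquad
\nu:=1+\|\phi\|_{H^2}\leq C(1+\lambda\|\chi\|_2)\leq\frac Ch .
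\end{equation}
Theorem \ref{thm:gap} thus applies to $\phi$. Since $\alpha-a_\phi=a_\chi+\xi$,
(\ref{Vbound}) yields
\begin{equation}\label{close}
\|\alpha-a_\phi\|_+^2\leq Ch^4/\rho\leq Ch^3 .
\end{equation}

Put $\eta=\alpha-\alpha_{\Delta_\phi}=a_\chi+\xi-\zeta_\phi$. Then also
$\|\eta\|_+^2\leq Ch^3$, because $\|\zeta_\phi\|_+\leq Ch^3\nu\leq Ch^2$. By
Theorem \ref{thm:gap} and (\ref{apriori}), the last term in (\ref{square}) is
\begin{align*}
\ip{\alpha-a_\phi}{V(\alpha-a_\phi)}
&=\ip\eta{V\eta}+\re\ip{\Delta_\chi}{\zeta_\phi}
+2\re\ip\xi{V\zeta_\phi}-\ip{\zeta_\phi}{V\zeta_\phi}\\
&=\ip\eta{V\eta}+h^4\E'(\phi)\chi+O(h^5\nu).
\end{align*}
We insert this, (\ref{convex}) and (\ref{omega}) into (\ref{square}). By Lemma
\ref{lem:one} and (\ref{gap1}), the terms quadratic in $\eta$ satisfy
\[
\big(1-C\|\Delta_\phi\|_\infty^2\big)\ip\eta{K(k)\eta}+\ip\eta{V\eta}
\geq-Ch^2\nu\|\eta\|_+^2\geq-Ch^5\nu .
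\]
We arrive at the tangent inequality
\begin{equation}
h^{-4}\F(\Gamma)\geq\E(\phi)-B_3+\E'(\phi)\chi-Ch\nu .
\end{equation}
By the choice of $\phi$, the linear term compensates the error:
\[
\E'(\phi)\chi-Ch\nu\geq2\lambda\|\chi\|_2^2-Ch\lambda\|\chi\|_2-Ch
\geq-C(h^2\lambda+h)\geq-C\rho .
\]
Therefore
\begin{equation}\label{final}
h^{-4}\F(\Gamma)\geq\E(\phi)-B_3-C\rho .
\end{equation}
The choice $\rho=h$ gives $e\geq-Ch$ and completes the proof of (\ref{energy}).

If $\Gamma$ satisfies (\ref{approx}), then (\ref{final}) shows that
$\E(\phi)\leq E^{\rm GL}+\epsilon+C\rho$. By (\ref{transl}), $a_\phi$ differs
from $\frac h2(\phi(hx)+\phi(hy))\alpha_*(x-y)$ by $O(h^2)$ in $\|\cdot\|_2$.
Returning to the original units multiplies squared norms by $h^{-d}$. Hence
(\ref{close}) gives (\ref{dec}) and (\ref{decbounds}), with $\phi$ as the order
parameter. \qed

\section{Proof of Theorem \ref{thm:gibbs}}\label{sec:gibbs}

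We first expand $\alpha_\Delta$ in powers of $\Delta$. We then prove the
inequalities with an energy cutoff, and finally remove the cutoff.

\subsection{Step 1}

Let $G_\omega=(k-i\omega)^{-1}$. Then
\begin{equation}\label{G}
\|G_\omega\|_\infty\leq|\omega|^{-1},\qquad
\|\Lambda G_\omega\Lambda\|_\infty\leq C,
\end{equation}
and $(H_0-i\omega)^{-1}$ is diagonal with entries $G_\omega$ and
$-\bar G_\omega$. By (\ref{mats}),
$\Gamma_\Delta=\frac12-T\sum_\omega(H_\Delta-i\omega)^{-1}$ in the strong sense.
Since $\|\Delta\|_\infty\leq|\omega|/\pi$, the Neumann series for these resolvents
converges, and
\begin{equation}\label{series}
\alpha_\Delta=\sum_{n\geq0}\alpha_\Delta^{(n)},\qquad
\alpha_\Delta^{(n)}=(-1)^{n+1}T\sum_\omega G_\omega\Delta\bar G_\omega
\big(\bar\Delta G_\omega\Delta\bar G_\omega\big)^n .
\end{equation}
Transposition exchanges the terms $\pm\omega$, so each $\alpha_\Delta^{(n)}$ is
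symmetric.

We have $G_\omega\Delta\bar G_\omega=(k_x-i\omega)^{-1}(k_y+i\omega)^{-1}\Delta$,
so the term $n=0$ can be summed by partial fractions and (\ref{mats}). For
$n\geq1$ we write
$\Lambda G_\omega\Delta=(\Lambda G_\omega\Lambda)(\Lambda^{-1}\Delta)$ and bound
the remaining factors in operator norm. The result is
\begin{equation}\label{terms}
\alpha_\Delta^{(0)}=-\tfrac12M^{-1}\Delta,\qquad
\|\alpha_\Delta^{(n)}\|_+\leq C\Big(\frac{\|\Delta\|_\infty}{\pi T}\Big)^{2n}
\|\Lambda^{-1}\Delta\|_2\quad(n\geq0).
\end{equation}
This proves the first assertion of the theorem.

\subsection{Step 2}

Let $P_N$ be the spectral projection of $k$ for $(-\infty,N]$, and put
$\Delta_N=P_N\Delta\bar P_N$. For a state $\Gamma$, let $\Gamma^N$ be the state
with entries $P_N\gamma P_N$ and $P_N\alpha\bar P_N$. It is the direct sum of a
projection and the compression of $\Gamma$ to
$\mathcal K_N=\ran P_N\oplus\ran\bar P_N$.

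In this step we assume $\Gamma=\Gamma^N$ and restrict all operators to
$\mathcal K_N$. In the Floquet decomposition \cite[Sect.~XIII.16]{RS} they become
matrices of bounded size, and $\tau$ becomes an integral of matrix traces. Let
$H$ and $\Gamma'$ be the restrictions of $H_{\Delta_N}$ and $\Gamma_{\Delta_N}$.
The upper entries of $\Gamma'$ are denoted by $\gamma'$ and
$\alpha'=\alpha_{\Delta_N}$.

Conjugation with the antiunitary map $J(u,v)=(\bar v,-\bar u)$ sends $H$ to $-H$
and $\Gamma$ to $1-\Gamma$. It follows that $\Gamma'$ is the restriction of a
state. It also follows that, with $\ent(x)=x\ln x+(1-x)\ln(1-x)$,
\[
\F_0(\Gamma)+\re\ip\Delta\alpha=\tfrac12\tau\big(H\Gamma+T\ent(\Gamma)\big)+c_N,
\]
where $c_N$ depends on neither $\Gamma$ nor $\Delta$. Let $\Omega_N(\Delta)$ be
the value of this expression at $\Gamma'$.

We have $\ent(x)=\Phi((1-2x)^2)-\ln2$, where
$\Phi(w)=\sum_{n\geq1}w^n/(2n(2n-1))$ satisfies $\Phi''\geq1/6$. For
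$y=(1+e^{E/T})^{-1}$ one has $E=K(E)(1-2y)$ and $4T\Phi'((1-2y)^2)=K(E)$.
Taylor's formula for $\Phi$ thus gives, for $0\leq x\leq1$,
\begin{equation}\label{scalar}
E(x-y)+T\ent(x)-T\ent(y)\geq K(E)(x-y)^2
+\tfrac{4T}3\big(x(1-x)-y(1-y)\big)^2 .
\end{equation}
In each fiber we evaluate (\ref{scalar}) at the eigenvalues $x_i$ of $\Gamma$ and
$E_j$ of $H$, multiply by the squared overlap of the eigenvectors, and sum. This
is Klein's argument, and it yields
\begin{align}\nonumber
\F_0(\Gamma)+\re\ip\Delta\alpha-\Omega_N(\Delta)
&\geq\tfrac12\tau\big((\Gamma-\Gamma')K(H)(\Gamma-\Gamma')\big)\\
\label{klein}
&\quad+\tfrac{2T}3\big\|\Gamma(1-\Gamma)-\Gamma'(1-\Gamma')\big\|_2^2 .
\end{align}
The operator in the first trace commutes with $J$, so its two diagonal entries
have the same trace. The first term on the right is therefore
$\tau(\Xi^\dagger K(H)\Xi)$, where
$\Xi=\binom{\alpha-\alpha'}{\bar\gamma'-\bar\gamma}$ is the second column of
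$\Gamma-\Gamma'$.

We claim that for all $(u,v)\in\mathcal K_N$
\begin{equation}\label{schur}
\ip{(u,v)}{K(H)(u,v)}\geq\big(1-C\|\Delta\|_\infty^2\big)\ip u{K(k)u}.
\end{equation}
Let $\delta=\|\Delta\|_\infty/\pi T\leq1/\pi$ and $w=K(k)u$. The $j$th term in
the Neumann series for $(H-i\omega)^{-1}(w,0)$ has norm at most
$\delta^j\|G_\omega w\|_2$. It lies in the first component for even $j$ and in the
second for odd $j$. Hence
\[
\|(H-i\omega)^{-1}(w,0)\|_2^2
\leq\frac{1+\delta^2}{(1-\delta^2)^2}\,\|G_\omega w\|_2^2 .
\]
Summing over $\omega$ with (\ref{mats}) gives
$\ip{(w,0)}{K(H)^{-1}(w,0)}\leq(1+C\delta^2)\ip u{K(k)u}$. By Schwarz's
inequality, the left side of (\ref{schur}) is at least
$2\ip wu-\ip{(w,0)}{K(H)^{-1}(w,0)}$. This proves (\ref{schur}). Applying it to
$\Xi$, we obtain
\begin{equation}\label{convexN}
\F_0(\Gamma)+\re\ip\Delta\alpha\geq\Omega_N(\Delta)
+\big(1-C\|\Delta\|_\infty^2\big)\ip{\alpha-\alpha'}{K(k)(\alpha-\alpha')}.
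\end{equation}

For $\Delta=0$ we have $\alpha'=0$, and $K(H)$ is diagonal. Keeping only the upper
left entry in the last term of (\ref{klein}), we get
\[
\F_0(\Gamma)\geq\Omega_N(0)+\ip\alpha{K(k)\alpha}+2T\|\gamma-\gamma'\|_2^2
+\tfrac{2T}3\|Z-\alpha\bar\alpha\|_2^2 ,
\]
where
$Z=(\gamma'-\frac12)(\gamma'-\gamma)+(\gamma'-\gamma)(\gamma-\frac12)$. Now
$\|Z\|_2\leq\|\gamma-\gamma'\|_2$ and $2a^2+\frac23b^2\geq\frac12(a+b)^2$.
Moreover,
\begin{equation}\label{omega0}
\Omega_N(0)=T\tau\big((1-P_N)\ln(1+e^{-k/T})\big)\geq0 .
\end{equation}
This proves (\ref{quartic}) for $\Gamma=\Gamma^N$.

\subsection{Step 3}

Let $N\to\infty$. Then $\Delta_N\to\Delta$ and $\bar\Delta_N\to\bar\Delta$
strongly. Also $\|\Lambda^{-1}(\Delta_N-\Delta)\|_2\to0$, since $\Lambda$ may be
replaced by $(k+C_0)^{1/2}$, which commutes with $P_N$. Dominated convergence in
(\ref{series}), with the bounds that gave (\ref{terms}), shows that
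$\|\alpha_{s\Delta_N}-\alpha_{s\Delta}\|_+\to0$, uniformly for $0\leq s\leq1$.

By (\ref{klein}), $\Omega_N(s\Delta)$ is a minimum of affine functions of $s$. The
minimizing one has slope $\re\ip\Delta{\alpha_{s\Delta_N}}$, which is continuous
in $s$ and is therefore the derivative. Since (\ref{omega0}) tends to $0$,
\[
\Omega_N(\Delta)=\Omega_N(0)+\int_0^1\re\ip\Delta{\alpha_{s\Delta_N}}\,ds
\longrightarrow\Omega(\Delta).
\]
The states $(\Gamma_{\Delta_N})^N$ thus form the sequence claimed in the theorem.

Finally, let $\Gamma$ be any state. Then $\tau(kP_N\gamma P_N)\to\tau(k\gamma)$,
and $P_N\alpha\bar P_N\to\alpha$ in $\|\cdot\|_+$, with operator norms at most
$1$. The non-negative operators $-\Gamma^N\ln\Gamma^N$ converge strongly to
$-\Gamma\ln\Gamma$, so Fatou's lemma gives
$\limsup\F_0(\Gamma^N)\leq\F_0(\Gamma)$. We can therefore pass to the limit in
(\ref{convexN}) and in (\ref{quartic}) for $\Gamma^N$. This proves
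(\ref{convex}) and (\ref{quartic}). \qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

Only the terms $n=0$ and $n=1$ in (\ref{series}) contribute to the GL equation.
We treat them in Lemmas \ref{lem:lin} and \ref{lem:cubic}.

\begin{Lemma}\label{lem:lin}
Let $\varepsilon_\phi=(M+V)a_\phi$. For $j=1,2$ and $\phi\in H^j_{\rm per}$,
\begin{equation}\label{lin1}
\|\varepsilon_\phi\|_-\leq Ch^{1+j}\|\phi\|_{H^j}.
\end{equation}
For $\chi\in H^1_{\rm per}$ and $\phi\in H^2_{\rm per}$,
\begin{equation}\label{lin2}
\ip{a_\chi}{\varepsilon_\phi}=h^4Q(\chi,\phi)
+O(h^5)\|\chi\|_{H^1}\|\phi\|_{H^2}.
\end{equation}
\end{Lemma}

\begin{proof}
We write $\phi\otimes u$ for $\phi(X)u(r)$, and $\simeq$ for equality up to an
error as in (\ref{lin2}). By (\ref{M}) and the equation for $\alpha_0$,
\[
\varepsilon_\phi=(K-K_{T_c})(k_0)\,a_\phi+\big(K(S)-K(k_0)\big)a_\phi
+m(S,Y)Y^2a_\phi=:I_1+I_2+I_3 .
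\]
To express $S$ and $Y$ in the variables $X$ and $r$, let $A_\pm$ and $W_\pm$ be
the values of $A$ and $W$ at $X\pm hr/2$. Put $b=\frac12(A_+-A_-)$ and
$\Pi=-i\nabla_X+A_++A_-$. The magnetic momenta of the two particles are
$\pm(p_r+hb)+\frac h2\Pi$, and they commute with each other. Hence
\begin{align}\label{U}
U=S-k_0&=h(p_r\cdot b+b\cdot p_r)+h^2b^2+\tfrac{h^2}4\Pi^2
+\tfrac{h^2}2(W_++W_-),\\
\label{Y}
Y&=h(p_r+hb)\cdot\Pi+\tfrac{h^2}2(W_+-W_-).
\end{align}
The functions $b$ and $\Pi-\Pi_0$ are bounded by $C\min\{1,h|r|\}$, and their
derivatives in $r$ are bounded by $Ch$. The operators $p_r$ and $h\Pi$ are
bounded from $\|\cdot\|_2$ to $\|\cdot\|_-$, uniformly in $h$.

\smallskip
\emph{The term $I_1$.} By (\ref{kk0}), $\|I_1\|_2\leq Ch^3\|\phi\|_2$. Since
$\partial_T^2K$ is bounded, Taylor's formula in $T$ and Lemma \ref{lem:coeff} give
\begin{equation}\label{I1}
\ip{a_\chi}{I_1}\simeq-2B_3h^4\ip\chi\phi .
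\end{equation}

\emph{The term $I_2$.} Writing
$p_r\cdot b+b\cdot p_r=2p_r\cdot b+i\operatorname{div}_rb$, we read off from
(\ref{U}) that
\begin{equation}\label{U1}
\|U(\phi\otimes u)\|_-\leq Ch^j\|\phi\|_{H^j}\|\wt u\|_2,\qquad j=1,2 .
\end{equation}
By (\ref{pert1}) and (\ref{weight}), $I_2$ therefore obeys the bound
(\ref{lin1}).

Let $\mathfrak q=\frac14\ip{\Pi_0\chi}{\Pi_0\phi}+\ip\chi{W\phi}$. For
complex-valued $u$ with $\wt u\in H^1$ we have
\begin{equation}\label{U2}
\Big|\ip{\chi\otimes\bar u}{U(\phi\otimes u)}-h^2\mathfrak q\int u^2\Big|
\leq Ch^3\|\chi\|_{H^1}\|\phi\|_{H^1}\|\wt u\|_2^2 .
\end{equation}
Indeed, the first term of (\ref{U}) contributes nothing, by (\ref{real}) at fixed
$X$. The second is at most $Ch^3|r|$. In the third we move one factor $\Pi$ to the
left and replace both factors by $\Pi_0$. In the fourth we shift the translation
from $W$ to $\bar\chi\phi$, which gives
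\[
\Big|\int_\calC(W_\pm-W)\bar\chi\phi\,dX\Big|
\leq Ch|r|\,\|\nabla(\bar\chi\phi)\|_{L^1}
\leq Ch|r|\,\|\chi\|_{H^1}\|\phi\|_{H^1}.
\]

We now compute $\ip{a_\chi}{I_2}$ from (\ref{pert2}). The last term there is
$\simeq0$, by (\ref{U1}) with $j=1$ for $\chi$ and $j=2$ for $\phi$. To the first
two terms we apply (\ref{U2}) with $u=\alpha_*$ and $u=R_z\alpha_*$. Since
$\int(R_z\alpha_*)^2=\ip{\alpha_*}{R_z^2\alpha_*}$ and
$1+\oint g(z)R_z^2=K'(k_0)$, we find
\begin{equation}\label{I2}
\ip{a_\chi}{I_2}\simeq h^4\mathfrak q\,\ip{\alpha_*}{K'(k_0)\alpha_*}.
\end{equation}

\emph{The term $I_3$.} Let $w_\phi=\sum_i(\Pi_0\phi)_i\otimes p_i\alpha_*$. From
(\ref{Y}) and $\wt\alpha_*\in H^1$ we obtain
\begin{equation}\label{Y1}
\|w_\phi\|_2\leq C\|\phi\|_{H^1},\qquad
\|Ya_\phi-h^2w_\phi\|_2\leq Ch^3\|\phi\|_{H^1}.
\end{equation}
Also by (\ref{Y}), $\|Y(\phi\otimes u)\|_-\leq Ch\|\phi\|_{H^1}\|u\|_2$. We apply
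this to the summands of $w_\phi$, using
$\|\Pi_0\phi\|_{H^1}\leq C\|\phi\|_{H^2}$. With (\ref{mbound}) it gives
\begin{equation}\label{Y2}
\|m(S,Y)Yw_\phi\|_2+\|(m(S,Y)-m(S,0))w_\phi\|_2
\leq C\|Yw_\phi\|_-\leq Ch\|\phi\|_{H^2}.
\end{equation}
The operator $m(S,Y)Y$ is bounded. Hence $I_3$ obeys (\ref{lin1}), by (\ref{Y1})
for $j=1$, and by (\ref{Y1}) and (\ref{Y2}) for $j=2$.

Finally, (\ref{pert1}) with $\theta=0$ and (\ref{U1}) with $j=1$ show that
\[
\|(m(S,0)-m(k_0,0))w_\phi\|_2\leq Ch\|\phi\|_{H^2}.
\]
Together with (\ref{Y1}) and (\ref{Y2}), this yields
\begin{equation}\label{I3}
\ip{a_\chi}{I_3}=\ip{Ya_\chi}{m(S,Y)Ya_\phi}
\simeq h^4\ip{w_\chi}{m(k_0,0)w_\phi}.
\end{equation}

Replacing $T$ by $T_c$ changes $K'$ and $m(\cdot,0)$ uniformly by $O(h^2)$. After
this replacement, the right sides of (\ref{I1}), (\ref{I2}) and (\ref{I3}) add up
to $h^4Q(\chi,\phi)$, by Lemma \ref{lem:coeff}.
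\end{proof}

From now on $\phi$ is as in Theorem \ref{thm:gap}, and $\Delta=\Delta_\phi$. By
the definition of $t$,
\begin{equation}\label{fourier}
\Delta=-h\sum_{\ell\in(2\pi\Z)^d}\widehat\phi(\ell)\,
e^{ih\ell\cdot x/2}\,t(p)\,e^{ih\ell\cdot x/2}.
\end{equation}
For $d\leq3$ and $L\geq1$, Schwarz's inequality on $|\ell|\leq L$ and $|\ell|>L$
bounds $\sum|\widehat\phi(\ell)|$ by
$CL^{1/2}\|\phi\|_{H^1}+CL^{-1/2}\|\phi\|_{H^2}$. Optimizing in $L$ gives Agmon's
inequality
\begin{equation}\label{agmon}
\Big(\sum_\ell|\widehat\phi(\ell)|\Big)^2\leq C\|\phi\|_{H^1}\|\phi\|_{H^2}.
\end{equation}
From (\ref{fourier}), (\ref{agmon}) and (\ref{Vbound}) we conclude that
\begin{equation}\label{Dbounds}
\|\Delta\|_\infty^2\leq Ch^2\|\phi\|_{H^2}\leq Ch,\quad
\|\Lambda^{-1}\Delta\|_2\leq Ch,\quad
\|\Lambda^{-1}\Delta_\chi\|_2\leq Ch\|\chi\|_{H^1}.
\end{equation}
In particular, $\Delta$ is a gap function for small $h$.

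\begin{Lemma}\label{lem:cubic}
For $\chi\in H^1_{\rm per}$,
\[
\ip{\Delta_\chi}{\alpha_\Delta^{(1)}}=4B_3h^4\ip\chi{|\phi|^2\phi}
+O(h^5)\|\chi\|_{H^1}\|\phi\|_{H^2}.
\]
\end{Lemma}

\begin{proof}
The resolvent $G_\omega^0=(k_0-i\omega)^{-1}$ also satisfies (\ref{G}). By
(\ref{kk0}) and the resolvent identity,
\[
\|G_\omega-G_\omega^0\|_\infty
\leq\|\Lambda(G_\omega-G_\omega^0)\Lambda\|_\infty\leq Ch .
\]
We replace the four resolvents in $\alpha_\Delta^{(1)}$ by free ones, one at a
time, and estimate as for (\ref{terms}). At least two factors $|\omega|^{-1}$
remain, so the sum over $\omega$ converges. The total error is at most
$Ch\|\Lambda^{-1}\Delta_\chi\|_2\|\Lambda^{-1}\Delta\|_2\|\Delta\|_\infty^2$,
which is of the claimed size by (\ref{Dbounds}).

By (\ref{fourier}), the expression with free resolvents equals
\begin{equation}\label{cubicsum}
h^4\sum_{\ell_1,\ell_2,\ell_3}\overline{\widehat\chi(\ell_1-\ell_2+\ell_3)}\,
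\widehat\phi(\ell_1)\overline{\widehat\phi(\ell_2)}\widehat\phi(\ell_3)\,
F(h\ell_1,h\ell_2,h\ell_3).
\end{equation}
Here
\[
F(v_1,v_2,v_3)=T\sum_\omega\int\prod_{j=0}^3
\frac{t((q_j+q_{j+1})/2)}{q_j^2-\mu+(-1)^ji\omega}\,\frac{dq}{(2\pi)^d},
\]
with $q_0=q_4=q$, $q_1=q+v_1$, $q_2=q_1-v_2$ and $q_3=q_2+v_3$. By Lemma
\ref{lem:decay}, the $j$th factor and its first derivatives are bounded by
$C/(|\omega|+q_j^2)$. H\"older's inequality thus gives
\[
|\nabla F|\leq C\sum_\omega\int(|\omega|+q^2)^{-4}\,dq\leq C .
\]
Moreover, $F(0,0,0)$ is the integral defining $4B_3$, with $T$ in place of $T_c$
in the factor $\beta_c^2g_1(\beta_cE)/E$; see the proof of Lemma \ref{lem:coeff}.
Hence $F(0,0,0)=4B_3+O(h^2)$, and
\[
|F(h\ell_1,h\ell_2,h\ell_3)-4B_3|\leq Ch\big(1+|\ell_1|+|\ell_2|+|\ell_3|\big).
\]
The constant $4B_3$ in (\ref{cubicsum}) produces the main term. By Schwarz's
inequality, the rest is at most
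$Ch^5\|\chi\|_2\|\phi\|_{H^1}(\sum|\widehat\phi(\ell)|)^2$, and (\ref{agmon})
completes the proof.
\end{proof}

We can now finish the proof of Theorem \ref{thm:gap}. By (\ref{series}) and
(\ref{terms}),
\[
\zeta_\phi=-M^{-1}\varepsilon_\phi+\alpha_\Delta^{(1)}
+\sum_{n\geq2}\alpha_\Delta^{(n)}.
\]
By (\ref{lin1}), (\ref{terms}) and (\ref{Dbounds}), the first two terms are
$O(h^3)\|\phi\|_{H^2}$ in $\|\cdot\|_+$, and the sum is $O(h^4)\|\phi\|_{H^2}$.
This proves (\ref{gap1}), and it shows that the sum contributes only to the error
in (\ref{gap2}).

Since $\Delta_\chi=2\varepsilon_\chi-2Ma_\chi$, Lemma \ref{lem:lin} gives
\begin{align*}
-\ip{\Delta_\chi}{M^{-1}\varepsilon_\phi}
&=2\ip{a_\chi}{\varepsilon_\phi}
-2\ip{\varepsilon_\chi}{M^{-1}\varepsilon_\phi}\\
&=2h^4Q(\chi,\phi)+O(h^5)\|\chi\|_{H^1}\|\phi\|_{H^2}.
\end{align*}
Adding Lemma \ref{lem:cubic} and taking real parts, we obtain (\ref{gap2}). \qed

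\end{document}
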